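\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{claim}{Claim}[lemma]
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tp}{top}
\setlist{topsep=0.5ex,itemsep=0ex,parsep=0.25ex}

\title{On tree decompositions whose trees are\\ half-integral subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak asked whether a connected graph of treewidth $k$ always has a tree decomposition of width polynomial in $k$ whose tree is a subgraph of the graph. Blanco, Cook, Hatzel, Hilaire, Illingworth, and McCarty showed that the answer is no, already for $k=2$. We prove that the answer is yes as soon as the tree may use each vertex twice. The width is $O(k\log k)$ in general, and $O(k)$ in every proper minor-closed class.
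\end{abstract}

\section{Introduction}

A tree decomposition $(T,\B)$ of small width shows that a graph $G$ resembles a tree. Can $T$ be chosen so that it also resembles $G$? Several classical theorems say that it can, one feature at a time. While keeping the width bounded, we can ask that $T$ has bounded height if $G$ has no long path~\cite{NO12}, that $T$ has bounded degree if $G$ does~\cite{DO95}, and that $T$ is a path if $G$ excludes a forest as a minor~\cite{BRST91}. Each theorem has its own proof and produces its own tree. In 2019, Dvo\v{r}\'ak proposed a common explanation.

\begin{question}[Dvo\v{r}\'ak, see~\cite{BCH24}]\label{q:dvorak}
Does every connected graph $G$ have a tree decomposition whose tree is a subgraph of $G$ and whose width is bounded by a fixed polynomial in the treewidth of $G$?
\end{question}

Blanco, Cook, Hatzel, Hilaire, Illingworth, and McCarty~\cite{BCH24} gave a negative answer. They constructed graphs of treewidth $2$ for which the width is unbounded even if the tree only has to be a minor. This left open whether any theorem of this kind holds for all graphs.

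We show that one does, and that Question~\ref{q:dvorak} fails by the smallest possible margin. Say that $T$ is a \emph{half-integral subgraph} of $G$ if there is a map $\phi\colon V(T)\to V(G)$ which sends edges to edges and under which every vertex of $G$ has at most two preimages. We call these preimages the \emph{copies} of the vertex.

\begin{theorem}\label{thm:main}
Let $k,h\geq 2$. Every connected graph $G$ of treewidth less than $k$ has a tree decomposition $(T,\B)$ of width $O(k\log k)$ such that $T$ is a half-integral subgraph of $G$ and every vertex of $G$ is in the bag of one of its copies. If $G$ has no $K_h$ minor, then the width can be taken to be $O(k\log h)$.
\end{theorem}

The implicit constants are absolute. By~\cite{BCH24}, two copies cannot be reduced to one, whatever function of $k$ is allowed for the width. The width is optimal up to the logarithm, and up to a constant factor for planar graphs and every other proper minor-closed class. We do not know whether the logarithm is needed, and we leave this open. Given any tree decomposition of width less than $k$, the one of width $O(k\log k)$ can be found in polynomial time.

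Theorem~\ref{thm:main} provides the unification that motivated Question~\ref{q:dvorak}. For a graph $S$, let $w_S(G)$ be the least possible size of a largest bag in a decomposition of $G$ indexed by $S$ (see Definition~\ref{def:dec}). For example, the minimum of $w_S(G)$ over all paths $S$ is the pathwidth of $G$ plus one. We write $\td$ for treedepth and $\Delta$ for maximum degree.

\begin{theorem}\label{thm:cons}
Let $G$, $k$, and $(T,\B)$ be as in Theorem~\ref{thm:main}, and let $\beta=O(k\log k)$ be the size of a largest bag.
\begin{enumerate}[(a)]
\item For every graph $S$, we have $\frac12 w_S(T)\leq w_S(G)\leq \beta\, w_S(T)$. Also, $\frac12\td(T)\leq\td(G)\leq\beta\td(T)$ and $\Delta(T)\leq 2\Delta(G)$.
\item We can fix one path between each pair of vertices of $G$ so that the following holds. If a list of paths in $G$ uses each vertex at most $c$ times, then the fixed paths with the same ends use each vertex at most $2\beta c$ times.
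\item The guided treewidth of $G$ is at most $2\beta k=O(k^2\log k)$.
\end{enumerate}
\end{theorem}

Part (a) says that a single tree $T$ has the same shape as $G$ in all of these senses at once, and so it reduces the approximation of each parameter $w_S$ to the case of trees. For pathwidth~\cite{GJNW23} and for treedepth~\cite{CNP21}, separate arguments give a subtree of $G$ on which that one parameter is within a factor $O(k)$ of its value on $G$. Our factor is larger by a logarithm, but one tree serves for every parameter and also indexes the decomposition. Part (b) gives a deterministic oblivious routing for uniform vertex capacities whose competitive ratio does not depend on the size of $G$. This ratio is again optimal up to the logarithm.\footnote{Pair up the larger side of $K_{k,2k^2}$. Some vertex of the smaller side lies on the fixed paths of $k$ pairs, while any $k$ pairs can be joined by disjoint paths.} The parameter in part (c) was introduced by Boja\'nczyk and Pilipczuk~\cite{BP16} in their proof of Courcelle's conjecture. It measures how many colours are needed to describe a tree decomposition in monadic second-order logic.

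The earlier positive results on Question~\ref{q:dvorak} concern special classes. Hickingbotham~\cite{Hic19} handled outerplanar graphs. Bourneuf, Joret, Micek, Milani\v{c}, and Pilipczuk~\cite{BJM26} obtained width $2^{O(p^2)}$ for graphs of pathwidth $p$. For general graphs, the closest work is~\cite{BP16} and its development by Cook, Kim, and Masa\v{r}\'ik~\cite{CKM25}, who found an elimination tree whose edges are realised by a system of paths in $G$. There both the width and the congestion of the paths are bounded by functions of $k$. These functions come from Simon's factorization theorem and are at least exponential. Our proof does not use that theorem. It does use an idea from~\cite{BP16}: to spread out two paths, break up only those parts of a tree decomposition which separate their ends, and then apply Menger's theorem.

The next section describes the plan of the proof.

\section{Preliminaries}

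Graphs are finite and simple, and a path may have just one vertex. We often identify a subgraph with its vertex set. A vertex set is \emph{connected} if it is non-empty and induces a connected subgraph, and its \emph{components} are those of the subgraph it induces. Two disjoint sets are \emph{adjacent} if an edge joins them. We write $N(A)$ for the set of vertices outside $A$ with a neighbour in $A$, and $N[A]=A\cup N(A)$. A set $Y$ \emph{covers} an edge if it contains one of its ends. It \emph{separates} $A$ from $B$ if it meets every $A$--$B$ path; here $Y$ may meet $A$ and $B$.

\begin{definition}\label{def:dec}
Let $G$ and $S$ be graphs. A \emph{decomposition of $G$ indexed by $S$} is a family $\B=(B_z : z\in V(S))$ of subsets of $V(G)$, called \emph{bags}, such that the sets $S_v=\{z : v\in B_z\}$ satisfy the following.
\begin{itemize}
\item For each $v\in V(G)$, the set $S_v$ is connected in $S$.
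\item For each $uv\in E(G)$, the sets $S_u$ and $S_v$ meet.
\end{itemize}
\end{definition}

We call the vertices of $S$ \emph{nodes}. Tree decompositions and path decompositions are the cases where $S$ is a tree or a path. The \emph{width} is the size of a largest bag minus one.

We build the tree of Theorem~\ref{thm:main} recursively. The tree sometimes has to cross a part of $G$ in order to reach what lies behind it, and each crossing uses up copies of vertices in that part. So we prove a stronger statement: every connected part can be decomposed while leaving one copy free along some path between two prescribed vertices. To make progress inside such a part, we need a second path of our own. In Section~\ref{sec:paths} we choose the two paths together, and we cut the part into pieces so that every piece, apart from single vertices, is crossed by at most one of them. The pieces then inherit the stronger statement.

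Each such step adds $O(k)$ vertices to the boundary of a piece, so we must also shrink boundaries. In Section~\ref{sec:tasks} we show that any superadditive function of the pieces can be halved at a cost of $O(k)$ boundary vertices. In Section~\ref{sec:construction} we find a function for which $O(\log h)$ halvings remove half of the boundary.

Before starting, we deduce Theorem~\ref{thm:cons}. The \emph{guided treewidth} of $G$ is the least $q$ for which there are a tree decomposition of $G$ and a $q$-coloured family of rooted subtrees of $G$ with two properties. Subtrees of the same colour are disjoint, and for each bag there is a vertex $u$ such that every vertex of the bag is the root of a subtree in the family which contains $u$.

\begin{proof}[Proof of Theorem~\ref{thm:cons}, assuming Theorem~\ref{thm:main}]
For (a), take a decomposition of $G$ indexed by $S$ and replace each vertex by its copies. This gives a decomposition of $T$ indexed by $S$. Conversely, take a decomposition of $T$ indexed by $S$ and replace each $z\in V(T)$ by the vertices of $B_z$. This gives a decomposition of $G$. The bounds on treedepth follow by making the same replacements in an elimination tree, keeping only the highest occurrence of each vertex. The neighbours of a copy of $v$ are copies of neighbours of $v$, so $\Delta(T)\leq2\Delta(G)$.

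For (b), choose for each $v$ a copy $z_v\in T_v$. As the fixed $u$--$v$ path, take any path inside the image under $\phi$ of the $z_u$--$z_v$ path of $T$. If $P$ is any $u$--$v$ path of $G$, then $\bigcup_{y\in P}T_y$ is connected and contains $z_u$ and $z_v$. So $P$ meets every bag on the $z_u$--$z_v$ path. Thus each node of $T$ is used at most $\beta c$ times, and each vertex of $G$ at most $2\beta c$ times.

For (c), take for each $v$ a spanning tree of $G[\phi(T_v)]$ rooted at $v$. The vertex $u=\phi(z)$ works for the bag $B_z$. Each vertex of $G$ is in at most $2\beta$ of these trees. In a tree decomposition of $G$ of width less than $k$, replace each vertex by the trees containing it. This shows that the intersection graph of the trees has treewidth less than $2\beta k$, and so it is $2\beta k$-colourable.
\end{proof}

\section{Routing two paths}\label{sec:paths}

Throughout this section, $H$ is a connected graph with a fixed rooted tree decomposition of width less than $k$. For $v\in V(H)$, let $\tp(v)$ be the node closest to the root whose bag contains $v$. For each connected set $K$, choose $y_K\in K$ with $\tp(y_K)$ as close to the root as possible. The nodes whose bags meet $K$ form a subtree, so they are all descendants of $\tp(y_K)$. (Every node counts as its own ancestor and descendant.)

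\begin{definition}
The set $V(H)$ is a \emph{cell}. If $K$ is a cell, then the components of $K\setminus\{y_K\}$ are cells, called the \emph{children} of $K$. The \emph{atoms} of a cell $K$ are the set $\{y_K\}$, the children of $K$, and the components of $H-K$.
\end{definition}

The atoms of a cell partition $V(H)$ into connected sets. We use the treewidth of $H$ only through the following standard fact.

\begin{lemma}\label{lem:cell}
For every cell $K$, the set $N(K)\cup\{y_K\}$ has at most $k$ vertices and covers all edges between distinct atoms of $K$.
\end{lemma}
\begin{proof}
The second assertion is clear. Each $v\in N(K)$ equals $y_{K'}$ for some cell $K'\supseteq K$, so $\tp(v)$ is an ancestor of $\tp(y_K)$. As $v$ has a neighbour in $K$, it also lies in the bag of a descendant of $\tp(y_K)$. Hence $N(K)\cup\{y_K\}$ is contained in the bag of $\tp(y_K)$.
\end{proof}

We first find a balanced partition into connected sets. A function $\mu$ from vertex sets to non-negative integers is \emph{superadditive} if $\mu(A\cup B)\geq\mu(A)+\mu(B)$ for all disjoint $A$ and $B$. Such a function is monotone.

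\begin{lemma}\label{lem:balance}
Let $\mu$ be superadditive, and call $A\subseteq V(H)$ \emph{big} if $\mu(A)>\mu(V(H))/2$. Then at least one of the following holds.
\begin{enumerate}[(i)]
\item For some vertex $y$, no component of $H-y$ is big.
\item There is a partition of $V(H)$ into two or three pairwise adjacent connected sets, none of them big, such that the edges between them are covered by at most $k$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that any two big sets meet. Suppose that (i) fails, and choose a minimal cell $K$ such that no component of $H-K$ is big. All atoms below are atoms of $K$. Our sets will be unions of atoms, so Lemma~\ref{lem:cell} provides the cover in (ii).

We may assume that $H-D$ has a big component for every atom $D$. For $D=\{y_K\}$ this holds because (i) fails, and for a child it holds by the choice of $K$. If $D$ is a component of $H-K$, then $D$ is not big and $H-D$ is connected, so either $H-D$ is big or (ii) holds.

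Let $B$ be a minimal big connected union of atoms whose complement $A$ is connected. Such a set exists, as a big component of $H-D$ has these properties. The set $A$ is not big. Choose an atom $D\subseteq B$ adjacent to $A$ such that at most one component of $B\setminus D$ is adjacent to $A$. To find one, take a minimal tree in the adjacency graph of the atoms in $B$ which contains all atoms adjacent to $A$, and let $D$ be a vertex of degree at most one in this tree.

Each component of $B\setminus D$ has connected complement, so it is not big. The big component of $H-D$ must therefore be $A\cup B'$, where $B'$ is a component of $B\setminus D$ adjacent to $A$. Then $B\setminus B'$ is connected and not big, and the sets $A$, $B'$, $B\setminus B'$ satisfy (ii).
\end{proof}

Next we find two paths with a common end. The use of separating cells and Menger's theorem follows~\cite{BP16}. In addition, we need the first path to pass through a sequence of small separators in order. For this we use the theorem of Lempel, Even, and Cederbaum~\cite{LEC67}: if $ab$ is an edge of a $2$-connected graph, then the vertices can be ordered from $a$ to $b$ so that every other vertex has both an earlier and a later neighbour.

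\begin{lemma}\label{lem:twopaths}
For all $u,p,q\in V(H)$, there are a $u$--$p$ path $P$, a $u$--$q$ path $Q$, and a partition of $V(P)$ into consecutive subpaths $P_1,\dots,P_m$ such that
\begin{enumerate}[(a)]
\item for each $i<m$, at most $k$ vertices suffice to separate $P_1\cup\dots\cup P_i$ from $P_{i+1}\cup\dots\cup P_m$;
\item for each $i$, at most $2k$ vertices suffice to separate $P_i$ from $Q$; and
\item every vertex of $P\cap Q$ separates $u$ from $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Form $H'$ from $H$ by adding a vertex $u'$ adjacent to $u$, and a vertex $v'$ adjacent to $p$ and $q$. A subset of $V(H)$ is \emph{blocking} if it separates $u'$ from $v'$ in $H'$. For a blocking cell $K$, let $L(K)$ and $R(K)$ be the components of $H'-K$ containing $u'$ and $v'$, respectively.

\begin{claim}\label{cl:chain}
For every blocking cell $K$, there is a partition of $V(H')$ into connected sets $I_0,\dots,I_{n+1}$, with $I_0=L(K)$ and $I_{n+1}=R(K)$, such that
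\begin{enumerate}[(1)]
\item each of $I_1,\dots,I_n$ is adjacent to an earlier set and to a later set;
\item for $0\leq j\leq n$, the edges of $H$ leaving $I_0\cup\dots\cup I_j$ are covered by at most $k$ vertices; and
\item if $1\leq j\leq n$ and $I_j$ is blocking, then one vertex of $I_j$ covers all edges of $H'$ leaving $I_j$.
\end{enumerate}
\end{claim}
\begin{proof}
We use induction on $|K|$. Write $L=L(K)$ and $R=R(K)$. Let $J$ be the adjacency graph of the following sets: $\{y_K\}$, the children of $K$, and the components of $H'-K$. Add the edge $LR$ to $J$, and let $J_0$ be the block containing this edge. As $J$ is connected, $J_0$ is $2$-connected. Order its vertices as $L=D_0,D_1,\dots,D_{n+1}=R$ so that each of $D_1,\dots,D_n$ has an earlier and a later neighbour.

Each component of $J-V(J_0)$ has exactly one neighbour in $J_0$. This neighbour is neither $L$ nor $R$, since $J-L$ and $J-R$ are connected. Let $I_j$ be the union of $D_j$ and all sets in the components whose neighbour is $D_j$. Then (1) holds, and (2) holds with the cover $N_H(K)\cup\{y_K\}$.

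Suppose that $I_j$ is blocking, where $1\leq j\leq n$. By (1), the sets $I_0\cup\dots\cup I_{j-1}$ and $I_{j+1}\cup\dots\cup I_{n+1}$ are connected, so they are not adjacent. Neither is adjacent to $I_j\setminus D_j$. Hence they are the components of $H'-D_j$ containing $u'$ and $v'$, and $D_j$ is blocking. As $L\cup K\cup R$ is connected, $D_j\subseteq K$. If $D_j=\{y_K\}$, then (3) holds for $I_j$. Otherwise $D_j$ is a child of $K$, and $I_j$ is the complement of $L(D_j)\cup R(D_j)$. In this case we replace $I_j$ by the sequence of sets given by induction for $D_j$. These replacements preserve (1) and (2) and establish (3).
\end{proof}

Apply Claim~\ref{cl:chain} to $K=V(H)$. Then $I_0=\{u'\}$, $I_{n+1}=\{v'\}$, and $u\in I_1$. Form a network on $I_1,\dots,I_n$ and a sink, with source $I_1$. Join each two adjacent sets by an arc of infinite capacity from the earlier to the later. Add two arcs of capacity $1$ into the sink, one from the set containing $p$ and one from the set containing $q$. Give $I_j$ capacity $2$ if it is blocking, and capacity $1$ otherwise.

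By (1), each $I_j$ lies on a directed path from the source to the sink. So neither arc into the sink is a cut by itself. If $I_j$ is not blocking, then $j>1$, and some edge of $H'$ joins a set before $I_j$ to a set after it. By (1), this edge extends to a directed path from the source to the sink which avoids $I_j$. Thus every cut has capacity at least $2$. An integral flow of value $2$ gives directed paths from $I_1$ to the sets containing $p$ and $q$ which share only blocking sets.

As the sets $I_j$ are connected, these directed paths yield a $u$--$p$ path $P$ and a $u$--$q$ path $Q$ in $H$ which visit the same sets in the same order. Let $P_1,\dots,P_m$ be the non-empty sets $P\cap I_j$. Then (a) follows from (2). If $I_j$ is blocking, then both paths meet it only in the vertex from (3), and this vertex is blocking by itself. This proves (c), and also (b) when $P_i$ lies in a blocking set. Any other $P_i$ lies in a set $I_j$ disjoint from $Q$, and then the covers from (2) for $j-1$ and $j$ together separate $P_i$ from $Q$.
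\end{proof}

Property (a) gives a path decomposition of $H$ which follows $P$. However, the vertices of the $i$th bag may only be joined to $P_i$ through distant bags. The next lemma repairs this at the cost of a constant factor. It is similar in spirit to Dereniowski's theorem on connected pathwidth~\cite{Der12}, and it does not depend on treewidth.

\begin{lemma}\label{lem:anchor}
Let $A_1,\dots,A_m$ be connected sets in a connected graph $F$. Suppose that for each $i<m$, at most $c$ vertices suffice to separate $A_1\cup\dots\cup A_i$ from $A_{i+1}\cup\dots\cup A_m$. Then $F$ has a path decomposition $(U_1,\dots,U_m)$ in which consecutive bags share at most $4c$ vertices and, for each $i$, we have $A_i\subseteq U_i$ and $A_i\cup(U_i\setminus U_{i-1})$ is connected, where $U_0=\varnothing$.
\end{lemma}
\begin{proof}
A \emph{separation} is a pair $(L,R)$ of sets with union $V(F)$ and with no edge between $L\setminus R$ and $R\setminus L$. Its \emph{order} is $|L\cap R|$. For $i<m$, choose a separation $(L_i,R_i)$ with $A_1,\dots,A_i\subseteq L_i$ and $A_{i+1},\dots,A_m\subseteq R_i$, of minimum order and, subject to that, with $|L_i|-|R_i|$ minimum. Its order is at most $c$. For $i<m-1$, the separations
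\[
(L_i\cap L_{i+1},\,R_i\cup R_{i+1})\quad\text{and}\quad(L_i\cup L_{i+1},\,R_i\cap R_{i+1})
\]
are candidates for $i$ and $i+1$, and their orders have the same sum as those of the chosen two. So the first has minimum order, and it must equal $(L_i,R_i)$. Setting $(L_m,R_m)=(V(F),\varnothing)$, we get $L_1\subseteq\dots\subseteq L_m$ and $R_1\supseteq\dots\supseteq R_m$.

We now \emph{place} each vertex at a \emph{position} in $\{1,\dots,m\}$, in $m$ rounds. After round $i$, every placed vertex will lie in $L_i$ and have position at most $i$. Round $i$ has two steps.
\begin{itemize}
\item Place every unplaced vertex of $A_i$ at position $i$.
\item Call the components of the set of unplaced vertices of $L_i$ \emph{pending}. The \emph{rank} of a pending set is the largest position of a placed neighbour, or $0$ if there is none. Let $D$ be the set of placed vertices outside $R_i$ which have an unplaced neighbour. For $0\leq j\leq i$, let $f(j)$ count the vertices of $D$ with position at most $j$, and let $g(j)$ count the vertices of $R_i$ in pending sets of rank at most $j$. Let $j^*$ be the smallest $j$ which minimises $f(j)-2g(j)$. Place each pending set of rank greater than $j^*$ at the position equal to its rank.
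\end{itemize}
In round $m$ we have $g=0$, so $j^*=0$. Every pending set then has positive rank since $F$ is connected. Hence every vertex gets placed. Let $V_j$ be the final set of vertices at position $j$. By construction, $A_j\cup V_j$ is connected.

A vertex is \emph{open} after round $i$ if it has been placed and it either lies in $R_i$ or has an unplaced neighbour. A placed vertex which is not open never becomes open later. Let $M_j$ be the set of vertices of position at most $j$ which are open after some round $i\geq j$.

\begin{claim}\label{cl:potential}
For each $j$, we have $|M_j|\leq4c$.
\end{claim}
\begin{proof}
Consider round $i$. All neighbours of a vertex of $L_i\setminus R_i$ lie in $L_i$. This has two consequences. A vertex placed in the second step is open afterwards only if it lies in $R_i$. Also, a vertex of $D$ with position greater than $j^*$ is not open afterwards, since its unplaced neighbours were in pending sets of rank greater than $j^*$.

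So the open vertices after round $i$ consist of at most $c-g(j^*)$ vertices of $L_i\cap R_i$ and at most $f(j^*)$ vertices of $D$. As $f(0)=0$, the choice of $j^*$ gives $f(j^*)\leq2g(j^*)$. Thus at most $c+g(j^*)\leq2c$ vertices are open after each round.

Now fix $j$. After round $i\geq j$, give weights to the placed vertices of position at most $j$. A vertex has weight $2$ if it is open, weight $1$ if it is not open but was open after one of the rounds $j,\dots,i-1$, and weight $0$ otherwise. After round $j$, the total weight is at most $4c$. Consider a round $i>j$. If $j\leq j^*$, then no vertex is placed at a position at most $j$, so the total does not increase. If $j>j^*$, then the newly placed vertices add $2(g(j)-g(j^*))$ to the total. The $f(j)-f(j^*)$ vertices of $D$ with positions in $\{j^*+1,\dots,j\}$ were open after round $i-1$, and each drops from weight $2$ to weight $1$. By the choice of $j^*$, the total again does not increase. At the end, every vertex of $M_j$ has weight at least $1$.
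\end{proof}

Let $U_j=V_j\cup M_{j-1}$, where $M_0=\varnothing$. The indices of the bags containing a vertex form an interval which starts at its position. In particular, $U_j\setminus U_{j-1}=V_j$ and $U_j\cap U_{j+1}=M_j$. A vertex of $A_j\setminus V_j$ was placed before round $j$ and lies in $R_{j-1}$, so it is in $M_{j-1}$. Hence $A_j\subseteq U_j$.

Finally, consider an edge $uv$ where $v\in V_j$ and $u$ has position less than $j$. Say that $v$ was placed in round $i\geq j$. No vertex is placed at a smaller position than a neighbour placed before it, and adjacent vertices placed in the same step get the same position. So $u$ was placed in an earlier step than $v$. This was not the first step of round $i$, as $u$ has position less than $i$. Thus $u$ was open after round $i-1$, and $u\in M_{j-1}\subseteq U_j$.
\end{proof}

We now combine Lemmas~\ref{lem:twopaths} and~\ref{lem:anchor} into the structure used in the recursion.

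\begin{definition}\label{def:frame}
Let $r,x,s,t\in V(H)$. A \emph{frame} consists of an $r$--$x$ path $P$ partitioned into consecutive subpaths $P_1,\dots,P_m$, an $s$--$t$ path $Q$, connected sets $W_1,\dots,W_m$ with $P_i\subseteq W_i$, and sets $Y_1,\dots,Y_m$, such that
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item the sets $W_i\cup Y_i$ are the bags of a path decomposition of $H$, and a vertex of $W_i\setminus Y_i$ lies in no other bag;\label{F1}
\item every vertex lies in one or two of the sets $W_i$, and each vertex of $Q\cup\{x\}$ lies in exactly one; and\label{F2}
\item $Y_i$ contains both ends of $P_i$, and no component of $W_i\setminus Y_i$ meets both $P_i$ and $Q$.\label{F3}
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:frame}
If $\{r,x\}$ meets $\{s,t\}$, then there is a frame with $|Y_i|\leq10k+3$ for all $i$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:twopaths} with $u\in\{r,x\}\cap\{s,t\}$, reversing $P$ if necessary, to get an $r$--$x$ path $P$ and an $s$--$t$ path $Q$. Let $y_1,\dots,y_n$ be the vertices of $(P\cap Q)\cup\{r,x\}$ in their order along $P$. Each of them separates $r$ from $x$. So if $j'\geq j+2$, then $y_j$ and $y_{j'}$ are not adjacent, and no component of $H-\{y_1,\dots,y_n\}$ is adjacent to both.

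Let $H_j$ be the subgraph induced by $y_j$ and those components whose first neighbour in $y_1,\dots,y_n$ is $y_j$. The graphs $H_j$ are connected and partition $V(H)$. Every edge between two of them joins some $H_j$ to $y_{j+1}$. Moreover, $P\cap H_j$ is the subpath which starts at $y_j$ and stops just before $y_{j+1}$, or is just $x$ if $j=n$. Cut the subpaths $P_i$ so that each $y_j$ starts one, and renumber them. Property (b) still holds; let $S_i$ be a set of at most $2k$ vertices separating $P_i$ from $Q$.

By property (a), Lemma~\ref{lem:anchor} applies with $c=k$ to each $H_j$ and the subpaths inside it. Let $U_i$ be the resulting bag for $P_i$, and let $U_0=U_{m+1}=\varnothing$. For $P_i\subseteq H_j$, define
\begin{align*}
W_i&=P_i\cup(U_i\setminus U_{i-1}),\\
Y_i&=\bigl(U_i\cap(U_{i-1}\cup U_{i+1}\cup S_i)\bigr)\cup\{\text{ends of }P_i\}\cup\{y_{j+1}\},
\end{align*}
omitting $y_{j+1}$ if $j=n$. Then $W_i$ is connected, $|Y_i|\leq10k+3$, and \ref{F3} holds. We have $W_i\cup Y_i=U_i\cup\{y_{j+1}\}$, and $y_{j+1}$ is an end of the first subpath in $H_{j+1}$. This gives \ref{F1}. Each vertex lies in exactly one set $U_i\setminus U_{i-1}$ and in at most one subpath $P_i$. For $y_j$ these two indices agree, and no other vertex of $Q\cup\{x\}$ lies on $P$. This gives \ref{F2}.
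\end{proof}

\section{Reduction to smaller tasks}\label{sec:tasks}

In this section we fix a connected graph $G$ of treewidth less than $k$ and a bound $\beta$ on the size of bags. Neighbourhoods are taken in $G$.

A step of the recursion has to decompose a connected set $C$. Other parts of $G$ will later be attached at vertices of $C$. For each $v\in C$, a set $Z_v$ records $v$ and everything to be attached there. A set $X$ records the vertices which must be brought down from the root to wherever they are needed.

\begin{definition}\label{def:task}
A \emph{task} $\tau=(C,Z,X,r,s,t)$ consists of
\begin{itemize}
\item a connected set $C\subseteq V(G)$, the \emph{core}, with a \emph{root} $r\in C$ and \emph{terminals} $s,t\in C$;
\item pairwise disjoint connected sets $Z_v\ni v$ for $v\in C$, where we write $Z(A)=\bigcup_{v\in A}Z_v$ and call $Z(C)$ the \emph{territory}; and
\item a set $X\subseteq N[Z(C)]$, the \emph{boundary}, which may meet $C$.
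\end{itemize}
Add the vertices of $X\setminus C$ to $G[C]$ as isolated vertices. A \emph{solution} of $\tau$ consists of a rooted tree decomposition $(T,\B)$ of this graph with bags of size at most $\beta$, a map $\phi\colon V(T)\to C$ sending edges to edges, and an $s$--$t$ path in $G[C]$, the \emph{free path}, such that
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item the root of $T$ is a copy of $r$, and its bag contains $X$;\label{S1}
\item each $v\in C$ has a copy, its \emph{home}, whose bag contains $v$ and $X\cap N[Z_v]$; and\label{S2}
\item each vertex has at most two copies, and each vertex of the free path has only one.\label{S3}
\end{enumerate}
\end{definition}

A task $\tau'=(C',Z',X',r',s',t')$ is a \emph{subtask} of $\tau$ if $C'\subsetneq C$ and each $Z'_v$ equals $Z(A_v)$ for a connected set $A_v$ with $v\in A_v\subseteq C$. Its territory is then $Z(A)$ for a connected set $A\subseteq C$. It \emph{avoids} $x$ if $x\notin A$, and its \emph{cost} is $|X'\setminus X|$. A subtask of a subtask is a subtask, whose cost is at most the sum of the two costs. We say that $\tau$ \emph{reduces} to a possibly empty family of tasks if $\tau$ has a solution whenever they all do.

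The simplest reduction cuts the core in two. Let $A\ni r$ and $B$ be connected sets which partition $C$, let $Y\subseteq C$ cover the edges between them, and let $ab$ be an edge with $a\in A$ and $b\in B$. \emph{Splitting} $\tau$ gives the following subtasks, each of cost at most $|Y|$.
\begin{itemize}
\item The task $\tau_A$ has core $A$, root $r$, and boundary $X\cup Y$. It keeps the sets $Z_v$, except that $Z_a$ is replaced by $Z_a\cup Z(B)$.
\item The task $\tau_B$ has core $B$, root $b$, and boundary $X_B=(X\cup Y)\cap N[Z(B)]$. It keeps the sets $Z_v$.
\end{itemize}
If $s$ and $t$ lie on the same side, then that side keeps them, and the other side takes its root as both terminals. Otherwise each side keeps its one terminal, and takes its end of $ab$ as the second.

\begin{lemma}\label{lem:split}
The task $\tau$ reduces to $\tau_A$ and $\tau_B$.
\end{lemma}
\begin{proof}
Given the two solutions, join the root of the tree for $\tau_B$ to the home of $a$. A vertex which appears in bags of both trees lies in $X_B$. By \ref{S1} and \ref{S2}, the bags at both ends of the new edge contain $X_B$. If $uv$ is an edge between $A$ and $B$ with $u\in Y$, then the bag of the home of $v$ contains $u$ and $v$. So we have a tree decomposition. As the free path, take the free path of the side containing $s$ and $t$, or else join the two free paths by $ab$. Conditions \ref{S1}--\ref{S3} are inherited.
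\end{proof}

The next lemma is where second copies are used.

\begin{lemma}\label{lem:spine}
Let $\tau=(C,Z,X,r,s,t)$ be a task with $|X|+10k+3\leq\beta$, and let $x\in C$. If $r$ or $x$ is a terminal, then $\tau$ reduces to subtasks of cost at most $10k+3$ which avoid $x$.
\end{lemma}
\begin{proof}
Take a frame in $G[C]$ from Lemma~\ref{lem:frame}, and let $Y=Y_1\cup\dots\cup Y_m$. The \emph{pieces at $i$} are the components of $W_i\setminus Y_i$, which we call \emph{inner pieces}, and the sets $\{y\}$ with $y\in W_i\cap Y_i$, which we call \emph{joints}. If a vertex gives a joint at two indices, we regard these as different pieces. By \ref{F1} and \ref{F2}, the inner pieces are exactly the components of $C\setminus Y$. We make three choices.

First, for each $i$, follow $P_i$ and shortcut repeated visits to a piece. This gives a sequence of distinct pieces at $i$, all meeting $P_i$, in which consecutive pieces are adjacent. By \ref{F3}, it starts and ends with the joints at the ends of $P_i$. Call its members \emph{spine pieces}. For each inner spine piece $D$, choose $s_D,t_D\in D$ adjacent to the previous and the next joint, respectively, and let $r_D=s_D$.

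Second, since $W_i$ is connected, we can give every other piece $D$ at $i$ an adjacent \emph{parent} piece at $i$, so that following parents always leads to a spine piece. Choose an edge $a_Dr_D$ with $r_D\in D$ and with $a_D$ in the parent of $D$.

Third, follow $Q$ and shortcut repeated visits to an inner piece. This gives a sequence of distinct inner pieces and vertices of $Y$, all meeting $Q$, which we call the \emph{route}. For each inner piece $D$ on the route, choose $s_D,t_D\in D$ adjacent to the previous and the next vertex of $Y$, except that $s_D=s$ if $D$ is first and $t_D=t$ if $D$ is last. By \ref{F3}, no inner piece on the route is a spine piece. For all remaining inner pieces, let $s_D=t_D=r_D$.

Let $D$ be a piece at $i$. For $v\in D$, let $A^D_v$ consist of $v$, the children $D'$ of $D$ with $a_{D'}=v$, and all their descendants. These sets are connected and pairwise disjoint. Define
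\[
Z^D_v=Z(A^D_v)\qquad\text{and}\qquad X_D=(X\cup Y_i)\cap N[Z^D(D)].
\]
For each inner piece $D$, the task $\tau_D=(D,Z^D,X_D,r_D,s_D,t_D)$ is a subtask of cost at most $10k+3$. It avoids $x$, because by \ref{F2} the only piece containing $x$ is the last spine piece, which is a joint. Suppose that each $\tau_D$ has a solution, with tree $T_D$ and free path $Q_D$. We construct a solution of $\tau$.

List the spine pieces for $i=1,\dots,m$ in order, and replace each inner piece $D$ by $Q_D$. This gives an $r$--$x$ path in $G[C]$. The \emph{spine} is a path consisting of a new copy of each vertex of this path. The nodes which come from index $i$ get the bag $X\cup Y_i$, and the first node is the root. For each joint $D$ which is not a spine piece, let $T_D$ be a single new copy of its vertex, with bag $X_D$. Each joint now has one node, which we call the home of its vertex in that piece. Thus, for every piece $D$ at $i$ and every $v\in D$,
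\begin{equation}\label{eq:home}
\text{the bag of the home of $v$ in $D$ contains $v$ and $(X\cup Y_i)\cap N[Z^D_v]$.}
\end{equation}
If $D$ is not a spine piece, join the root of $T_D$ to the home of $a_D$ in the parent of $D$. If $D$ is an inner spine piece, join the root of $T_D$ to the node of the previous joint. This defines a tree $T$ and a map $\phi$ sending edges to edges. All bags have size at most $\beta$, and \ref{S1} holds. Condition \ref{S2} follows from \eqref{eq:home}.

\begin{claim}
The bags form a tree decomposition.
\end{claim}
\begin{proof}
Each edge of $G[C]$ lies in some $W_i\cup Y_i$. If both ends are in $Y_i$, then they share a bag on the spine. If neither is, then they share a bag in some $T_D$. Otherwise, by \eqref{eq:home}, they share the bag of the home of the end outside $Y_i$.

A vertex outside $X\cup Y$ appears only in one tree $T_D$, so its nodes are connected. Now let $v\in X\cup Y$. By \ref{F1}, the nodes of the spine whose bags contain $v$ form a subpath. Suppose that $v$ appears in $T_D$. Then $v\in D\cup X_D$, and so $v\in X_D$. Hence its nodes in $T_D$ form a subtree containing the root of $T_D$. The bag of the parent of this root contains $X_D$. This is clear if $D$ is a spine piece. Otherwise it follows from \eqref{eq:home}, since $Z^D(D)\subseteq Z^{E}_{a_D}$ for the parent $E$ of $D$. Repeating this argument, we see that every node containing $v$ is joined to the spine through nodes containing $v$.
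\end{proof}

To get the free path, replace each inner piece $D$ on the route by $Q_D$. It remains to check \ref{S3}. A vertex of $Y$ has one copy for each $W_i$ containing it, and it is on the free path only if it is on $Q$. So \ref{F2} gives \ref{S3} for these vertices. For an inner piece $D$, we have used $Q_D$ at most once, either for the spine or for the free path. So \ref{S3} for the vertices of $D$ follows from \ref{S3} for $\tau_D$.
\end{proof}

We can drop the assumption on the terminals by splitting first.

\begin{lemma}\label{lem:avoid}
Let $\tau=(C,Z,X,r,s,t)$ be a task with $|X|+11k+3\leq\beta$, and let $x\in C$. Then $\tau$ reduces to subtasks of cost at most $11k+3$ which avoid $x$.
\end{lemma}
\begin{proof}
Let $\mu(A)$ be the number of entries of the list $r,x,s,t$ which lie in $A$. Suppose first that $C$ has a partition into connected sets $A\ni r$ and $B$ with $\mu(A)=\mu(B)=2$, such that at most $k$ vertices cover the edges between them. Split $\tau$ along any edge $ab$ between them. If $x\in A$, then $s,t\in B$, so $r$ is a terminal of $\tau_A$. We apply Lemma~\ref{lem:spine} to $\tau_A$ and $x$, and we keep $\tau_B$. If $x\in B$, then $s$ and $t$ lie on different sides, so $a$ is a terminal of $\tau_A$ and the root $b$ is a terminal of $\tau_B$. We apply Lemma~\ref{lem:spine} to $\tau_A$ and $a$, and to $\tau_B$ and $x$. A subtask of $\tau_A$ which avoids $a$ has its territory in $Z(A)$, so all the resulting tasks avoid $x$.

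Now suppose that there is no such partition, and apply Lemma~\ref{lem:balance} to $G[C]$ and $\mu$. In outcome (ii), one of the sets has $\mu=2$ and connected complement, which we have excluded. So outcome (i) holds for some $y$, and for the same reason every component of $C\setminus\{y\}$ has $\mu\leq1$. We use splits in which $B$ is such a component, $a=y$, and $Y=\{y\}$.

If $t\neq y$, split off the component containing $t$; its task avoids $x$. In either case, $y$ is now a terminal of the remaining task. If $x\neq y$, also split off the component containing $x$. This component contains neither the root nor a terminal, so its new root is its terminal, and we apply Lemma~\ref{lem:spine} to its task and $x$. Finally, apply Lemma~\ref{lem:spine} to the remaining task and its terminal $y$. All the resulting tasks avoid $x$ and have cost at most $10k+4\leq11k+3$.
\end{proof}

\begin{lemma}\label{lem:halve}
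Let $\tau=(C,Z,X,r,s,t)$ be a task with $|X|+12k+3\leq\beta$, and let $\mu$ be a superadditive function on the subsets of $V(G)$. Then $\tau$ reduces to subtasks of cost at most $12k+3$ on whose territories $\mu$ is at most $\mu(Z(C))/2$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:balance} to $G[C]$ and the function $A\mapsto\mu(Z(A))$. In outcome (i), apply Lemma~\ref{lem:avoid} to $y$. Each resulting territory is $Z(A)$ for a connected set $A\subseteq C\setminus\{y\}$, and such a set is not big.

In outcome (ii), let $Y$ be the cover, let $A$ be the set containing $r$, and let $B=C\setminus A$. Split $\tau$ along an edge $ab$, and apply Lemma~\ref{lem:avoid} to $\tau_A$ and $a$. The resulting territories lie in $Z(A)$. If the partition has two sets, we keep $\tau_B$. If it has three, we treat $\tau_B$ in the same way, using its partition into two sets and the cover $Y\cap B$. The splits only add vertices of $Y$ to boundaries, and each final task comes from at most one application of Lemma~\ref{lem:avoid}. So the costs are at most $k+(11k+3)$.
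\end{proof}

\section{Construction}\label{sec:construction}

It remains to choose the function $\mu$. We cannot just count the boundary vertices next to a set, because one vertex may be adjacent to many disjoint sets. Instead we count disjoint connected sets which see much of the boundary.

\begin{lemma}\label{lem:gauge}
Let $d$ be a positive integer such that every minor $F$ of $G$ has at most $d|V(F)|$ edges. Let $w\geq8d$, and let $X\subseteq V(G)$ with $|X|\leq w$. Then there is a superadditive function $\mu$ with $\mu(V(G))<32d$ such that $|N[A]\cap X|\leq w/2$ for every connected set $A$ with $\mu(A)=0$.
\end{lemma}
\begin{proof}
Call a connected set $A$ \emph{heavy} if $|N[A]\cap X|>w/2$, and let $\mu(S)$ be the largest number of pairwise disjoint heavy subsets of $S$. Only the bound on $\mu(V(G))$ needs proof. Suppose that there are $32d$ disjoint heavy sets. Some $8d$ of them together contain at most $w/4$ vertices of $X$. Each of these $8d$ sets is adjacent to more than $w/4$ of the other vertices of $X$. Contracting the sets gives a minor with at most $8d+w\leq2w$ vertices and more than $2dw$ edges, a contradiction.
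\end{proof}

We can now prove the main theorem, which we first recall.

\begin{mainagain}
Let $k,h\geq 2$. Every connected graph $G$ of treewidth less than $k$ has a tree decomposition $(T,\B)$ of width $O(k\log k)$ such that $T$ is a half-integral subgraph of $G$ and every vertex of $G$ is in the bag of one of its copies. If $G$ has no $K_h$ minor, then the width can be taken to be $O(k\log h)$.
\end{mainagain}
\begin{proof}
Let $d\leq k$ be a positive integer such that every minor $F$ of $G$ has at most $d|V(F)|$ edges. We can always take $d=k$, since minors of $G$ have treewidth less than $k$. If $G$ has no $K_h$ minor, then we can also ensure that $d=O(h\sqrt{\log h})$, by the theorem of Kostochka~\cite{Kos84} and Thomason~\cite{Tho84}. Set
\[
c=12k+3,\qquad \ell=\lceil\log_2(32d)\rceil,\qquad w=2\ell c,\qquad \beta=3\ell c.
\]
We prove, by induction on the size of the core, that every task whose boundary has at most $w$ vertices has a solution.

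Let $\tau$ be such a task, with boundary $X$. As $w\geq8d$, Lemma~\ref{lem:gauge} gives a function $\mu$ for $X$. Apply Lemma~\ref{lem:halve} with this $\mu$ to $\tau$, then to all the resulting tasks, and so on, for $\ell$ rounds. This is allowed because before each round every boundary has at most $w+(\ell-1)c=\beta-c$ vertices. So $\tau$ reduces to subtasks of cost at most $\ell c$ on whose territories $\mu$ is less than $32d/2^\ell\leq1$, and hence zero.

Let $X'$ be the boundary of one of these subtasks. Its territory is connected and has $X'$ in its closed neighbourhood, so $|X'\cap X|\leq w/2$. Also $|X'\setminus X|\leq\ell c=w/2$. Thus $|X'|\leq w$, and the subtask has a solution by induction. Hence $\tau$ has a solution. (If the core is a single vertex, then there are no subtasks, and the reduction itself gives the solution.)

Now take the task with core $V(G)$, with $Z_v=\{v\}$ for all $v$, with empty boundary, and with any root and terminals. Its solution is a tree decomposition of $G$ whose bags have size at most
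\[
\beta\leq45k\lceil\log_2(32d)\rceil.
\]
It has the required properties by \ref{S2} and \ref{S3}.
\end{proof}

We finish by explaining why the case $d=k$ takes polynomial time, given a tree decomposition of width less than $k$. The function in Lemma~\ref{lem:gauge} may be hard to compute, so we use another. The usual greedy choice of bags gives a set $Y$ of at most $3k$ vertices such that each component of $G-Y$ contains at most $w/4$ vertices of $X$. Then $\mu(A)=|A\cap Y|$ satisfies the conclusion of Lemma~\ref{lem:gauge}, since $w/4+3k\leq w/2$. The set $B$ in Lemma~\ref{lem:balance} is found by repeatedly passing to a big component of $B\setminus D$, and the separations in Lemma~\ref{lem:anchor} are found by maximum flow. All other steps are direct. Each application of Lemma~\ref{lem:halve} replaces a core by pairwise disjoint proper subsets, so there are $O(|V(G)|)$ applications.

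{\small
\begin{thebibliography}{GJNW23}

\bibitem[BCH+24]{BCH24}
P.~Blanco, L.~Cook, M.~Hatzel, C.~Hilaire, F.~Illingworth, and R.~McCarty.
On tree decompositions whose trees are minors.
\emph{J. Graph Theory}, 2024. arXiv:2302.12106.

\bibitem[BJM+26]{BJM26}
R.~Bourneuf, G.~Joret, P.~Micek, M.~Milani\v{c}, and Mi.~Pilipczuk.
Tree decompositions whose trees are subgraphs: An application of Simon's factorization.
arXiv:2602.24270, 2026.

\bibitem[BP16]{BP16}
M.~Boja\'nczyk and Mi.~Pilipczuk.
Definability equals recognizability for graphs of bounded treewidth.
In \emph{Proc. LICS}, 2016. arXiv:1605.03045.

\bibitem[BRST91]{BRST91}
D.~Bienstock, N.~Robertson, P.~Seymour, and R.~Thomas.
Quickly excluding a forest.
\emph{J. Combin. Theory Ser. B}, 52(2):274--283, 1991.

\bibitem[CKM25]{CKM25}
L.~Cook, E.~J. Kim, and T.~Masa\v{r}\'ik.
A tight meta-theorem for LOCAL certification of MSO$_2$ properties within bounded treewidth graphs.
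arXiv:2503.19671, 2025.

\bibitem[CNP21]{CNP21}
W.~Czerwi\'nski, W.~Nadara, and Ma.~Pilipczuk.
Improved bounds for the excluded-minor approximation of treedepth.
\emph{SIAM J. Discrete Math.}, 35(2), 2021. arXiv:1904.13077.

\bibitem[Der12]{Der12}
D.~Dereniowski.
From pathwidth to connected pathwidth.
\emph{SIAM J. Discrete Math.}, 26(4):1709--1732, 2012.

\bibitem[DO95]{DO95}
G.~Ding and B.~Oporowski.
Some results on tree decomposition of graphs.
\emph{J. Graph Theory}, 20(4):481--499, 1995.

\bibitem[GJNW23]{GJNW23}
C.~Groenland, G.~Joret, W.~Nadara, and B.~Walczak.
Approximating pathwidth for graphs of small treewidth.
\emph{ACM Trans. Algorithms}, 19(2), 2023. arXiv:2008.00779.

\bibitem[Hic19]{Hic19}
R.~Hickingbotham.
\emph{Graph minors and tree decompositions}.
Honours thesis, Monash University, 2019.

\bibitem[Kos84]{Kos84}
A.~V. Kostochka.
Lower bound of the Hadwiger number of graphs by their average degree.
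\emph{Combinatorica}, 4(4):307--316, 1984.

\bibitem[LEC67]{LEC67}
A.~Lempel, S.~Even, and I.~Cederbaum.
An algorithm for planarity testing of graphs.
In \emph{Theory of Graphs (Rome, 1966)}, pages 215--232. Gordon and Breach, 1967.

\bibitem[NO12]{NO12}
J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez.
\emph{Sparsity: Graphs, Structures, and Algorithms}.
Springer, 2012.

\bibitem[Tho84]{Tho84}
A.~Thomason.
An extremal function for contractions of graphs.
\emph{Math. Proc. Cambridge Philos. Soc.}, 95(2):261--265, 1984.

\end{thebibliography}
}
\end{document}
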